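\documentclass[preprint]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\E}{\mathbb E}
\newcommand{\av}[1]{\langle #1\rangle}
\newenvironment{pf}{\par\noindent{\it Proof.} }{\hfill$\square$\par\medskip}
\begin{document}

\title{Bosonic representation of interacting spin systems at high
temperatures, up to the scrambling time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
At infinite temperature, the scaled total raising and lowering operators of
$N\to\infty$ spins behave like normally ordered bosons with
$\hbar\omega/k_BT=\ln3$. We prove that this representation holds jointly for
collective operators taken at different times, for any spin, under any
two-body Hamiltonian whose coupling matrix has spectral norm at most $K$. No
locality or symmetry is assumed. For times up to $t$ the error is
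$O(N^{-1/2}e^{cKt})$. Both the power of $N$ and the resulting range
$Kt=O(\ln N)$ are optimal. The theorem is applied to the $XY$ model throughout
its paramagnetic phase, and it yields a proof, with an error bound, of
dynamical mean-field theory for the infinite-range Heisenberg spin glass at
infinite temperature.
\end{abstract}
\maketitle

\section{Introduction}

Spin operators obey no simple Wick theorem, and for this reason one often
trades them for bosons. Near the fully polarized state this is done with the
Holstein--Primakoff formula $\hat s_+=a^\dag\sqrt{1-a^\dag a}$~\cite{HP}. The
square root is then close to one, and the scaled total spin
$\hat S_+/\sqrt N$ becomes a creation operator. At high temperatures the
argument fails. Hamdouni~\cite{Ham} showed that a bosonic description survives
nonetheless: for $N$ spins $\frac12$ and well-behaved $f$,
\begin{equation}
\lim_{N\to\infty}2^{-N}\tr\,
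f\Bigl(\frac{\hat S_+}{\sqrt N},\frac{\hat S_-}{\sqrt N}\Bigr)
=\tr\Bigl\{\tfrac23\,3^{-a^\dag a}:\!f(a^\dag,a)\!:\Bigr\},
\label{old}
\end{equation}
where the colons denote normal ordering. The oscillator on the right is
thermal, with $\hbar\omega/k_BT=\ln3$.

Equation~(\ref{old}) is a quantum central limit theorem. For independent spins,
moments and characteristic functions were treated in Refs.~\cite{GvW,GVV1}.
Kuperberg~\cite{Kup} proved convergence in distribution for every Hermitian
noncommutative polynomial in a tracial state, without stating a rate. Optimal
rates are known for the related problem of independent bosonic
modes~\cite{BGM}. Operators at different times are harder, because the
interaction destroys independence. The evolution of the limiting bosons has
been constructed for short-range interactions~\cite{GVV2,Mat} and for
mean-field couplings of order $1/N$~\cite{BCFN}. These are limit theorems at
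fixed time. They do not reach dense couplings of order $N^{-1/2}$, for which
the Lieb--Robinson rate $\sum_j|J_{ij}|$ diverges. Yet this is the regime of
dynamical mean-field theory for spins, which rests on the Gaussian character of
the time-dependent local field. That property is argued for, but not proved, in
Ref.~\cite{Gra}, and it is taken as an assumption in the recent
finite-temperature extension~\cite{Bie}.

Here we extend (\ref{old}) to any number of collective operators, at any times
in $[0,t_*]$, evolving under
\begin{equation}
H(t)=\frac12\sum_{\mu,\nu}J_{\mu\nu}(t)\sigma_\mu\sigma_\nu
+\sum_\mu b_\mu(t)\sigma_\mu ,\qquad \|J(t)\|\le K .
\label{H}
\end{equation}
The $\sigma_\mu$ are single-site operators, the fields $b_\mu$ are arbitrary,
and $\|J\|$ is the spectral norm. The one condition $\|J\|\le K$ covers
short-range models, mean-field models, spin glasses with couplings
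$\pm N^{-1/2}$, and sums of these. For total spin components we obtain the
error bound $CN^{-1/2}e^{cKt_*}$, for an explicit class of noncommutative
functions $f$ (Theorem~\ref{main}). To our knowledge no central limit theorem
was known for this class of dynamics, even without a rate.

The proof borrows two ideas. One is Lucas's method of bounding moments of the
operator size through the transition rates between sizes~\cite{Luc} (see
also~\cite{CL,YL}). The other is the use of a Poincar\'e inequality to control
a Stein kernel, due to Chatterjee~\cite{Cha} and developed in Ref.~\cite{NPR}.
The main new step is a bound on the noncommutative Jacobian of the Heisenberg
flow, Lemma~\ref{jac}, which connects the two.

Section~\ref{pre} contains the estimates on evolved operators. In
Section~\ref{bos} we derive the bosonic representation, show by examples that
it is sharp, and apply it to two Heisenberg models. Section~\ref{dis} discusses
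its scope.

\section{Preliminary results\label{pre}}

Consider $N$ sites of dimension $d$, and put $\hbar=1$. We write
$\av X=d^{-N}\tr X$, $(X,Y)=\av{X^\dag Y}$ and $\|X\|_p=\av{|X|^p}^{1/p}$. The
index $\mu=(i,a)$ labels an orthonormal basis $\sigma_\mu$ of the traceless
Hermitian operators of site $i$; for $d=2$ these are the Pauli matrices. Then
\begin{equation}
i[\sigma_\nu,\sigma_\rho]=\sum_\lambda\kappa_{\nu\rho\lambda}\sigma_\lambda ,
\end{equation}
where $\kappa$ is real, totally antisymmetric, and zero unless its three
indices belong to one site. In (\ref{H}), $J$ and $b$ are real and piecewise
continuous, $J$ is symmetric, and $J_{\mu\nu}=0$ for $\mu,\nu$ on the same
site. Let $i\dot U=HU$, $U(0)=1$, and
$\sigma_\mu(t)=U(t)^\dag\sigma_\mu U(t)$. All times lie in $[0,t_*]$. A
\emph{collective operator} is a sum
\begin{equation}
A=\sum_\mu u_\mu\sigma_\mu(t),\qquad u_\mu\in\mathbb R,\quad
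|u|^2=\sum_\mu u_\mu^2\le1,\quad |u|_\infty=\max_\mu|u_\mu|\le\epsilon .
\label{coll}
\end{equation}
For the scaled total spin, $\epsilon=N^{-1/2}$.

Let $E_i$ be the normalized partial trace over site $i$, followed by tensoring
with the identity there. The \emph{size} $\mathcal S=\sum_i(1-E_i)$ counts the
sites on which an operator acts. Let $\Pi_n$ project on size $n$. We call a map
\emph{tridiagonal} if it changes the size by at most one. Define
\[
D_\mu X=i[\sigma_\mu,X],\qquad c_\mu X=E_i(\sigma_\mu X),\qquad
c_\mu^\dag X=\sigma_\mu E_iX .
\]
Each $D_\mu$ is an anti-Hermitian derivation that commutes with all the $E_j$.
Completeness of the basis gives
$X+\sum_a\sigma_{ia}X\sigma_{ia}=d^2E_iX$, and hence
\begin{equation}
\sum_\mu D_\mu^\dag D_\mu=2d^2\,\mathcal S,\qquad
\sum_\mu c_\mu^\dag c_\mu=\mathcal S .
\label{cas}
\end{equation}
For an operator, or a finite family of operators $X=(X_\xi)$, and an integer
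$m\ge0$, put
\[
\|X\|_{(m)}^2=\sum_\xi\bigl(X_\xi,(1+\mathcal S)^mX_\xi\bigr).
\]
These norms are invariant under $X\mapsto X^\dag$. In this section the
constants $C$ and $c$ depend only on $d$ and $m$, and they may change from line
to line.

\begin{lemma}\label{stat}
Let $B=\sum_\mu u_\mu\sigma_\mu$ with $u$ real, and let $DX$ denote the family
$(D_\mu X)$. Then
\begin{align}
&\|DX\|_{(m)}\le C\|X\|_{(m+1)},\qquad
\Bigl\|\sum_\mu D_\mu Z_\mu\Bigr\|_{(m)}\le C\|Z\|_{(m+1)},\label{grad}\\
&\|BX\|_{(m)}+\|XB\|_{(m)}\le C|u|\,\|X\|_{(m+1)},\label{mult}\\
&\|[B,X]\|_{(m)}\le C|u|_\infty\|X\|_{(m+2)}.\label{comm}
\end{align}
\end{lemma}
\begin{pf}
By (\ref{cas}), the map $D\Pi_n$ and its adjoint have norm at most
$\sqrt{2d^2n}$. Both preserve the size, which gives (\ref{grad}).

Let $B_i$ be the part of $B$ on site $i$, so that
$\sum_i\|B_i\|_\infty^2\le d|u|^2$. Left multiplication by $B$ is Hermitian and
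raises the size by at most one, so it is tridiagonal. We have
\[
BX=\sum_\mu u_\mu c_\mu^\dag X+\sum_iB_i(1-E_i)X .
\]
For $X$ of size $n$, the Cauchy--Schwarz inequality and (\ref{cas}) bound the
two sums by $|u|\sqrt{n+1}\,\|X\|_2$ and $|u|\sqrt{dn}\,\|X\|_2$. This proves
(\ref{mult}) for $BX$, and $XB$ follows by taking adjoints.

Finally, $[B,\cdot]$ preserves each joint eigenspace of the $E_i$. On an
eigenspace of size $n$ only $n$ of the $B_i$ contribute, so its norm there is
at most $Cn|u|_\infty$.
\end{pf}

Applying (\ref{mult}) repeatedly to the identity and using unitary invariance,
we see that every collective operator satisfies
\begin{equation}
\|A\|_p\le C_p\qquad(p<\infty),
\label{mom}
\end{equation}
uniformly in $N$ and in time. We turn now to the growth of the size.

\begin{lemma}\label{grow}
Let $\mathcal G_1(t)$ and $\mathcal G_2(t)$ be tridiagonal maps on families of
operators. Suppose that $\mathcal G_1$ is anti-Hermitian,
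$\|\Pi_{n+1}\mathcal G_1\Pi_n\|\le CK(n+1)$, and $\|\mathcal G_2\|\le CK$. Then
the solutions of $\dot X=(\mathcal G_1+\mathcal G_2)X$ satisfy
\[
\|X(t)\|_{(m)}\le e^{cK|t-s|}\|X(s)\|_{(m)} .
\]
The Liouvillian $L=i[H(t),\cdot]$ meets the conditions on $\mathcal G_1$.
\end{lemma}
\begin{pf}
Put $w_n=(1+n)^m$ and $X_n=\Pi_nX$. The contribution of $\mathcal G_1$ to the
derivative of $\|X\|_{(m)}^2$ is
\[
2\,{\rm Re}\sum_n(w_{n+1}-w_n)(X_{n+1},\mathcal G_1X_n).
\]
Since $(w_{n+1}-w_n)(n+1)\le C\sqrt{w_nw_{n+1}}$, its modulus is at most
$CK\|X\|_{(m)}^2$. The same bound holds for $\mathcal G_2$, because
$w_{n+1}\le2^mw_n$. Gronwall's inequality gives the first claim.

The map $L$ is anti-Hermitian and raises the size by at most one, so it is
tridiagonal. The fields preserve the size. A term $\sigma_\mu\sigma_\nu$ raises
it only if exactly one of its two sites is occupied. Therefore
$\Pi_{n+1}L\Pi_n=\sum J_{\mu\nu}c_\mu^\dag D_\nu\Pi_n$. For $X$ of size $n$ and
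$Y$ of size $n+1$, equation (\ref{cas}) gives
\[
|(Y,LX)|=\Bigl|\sum_{\mu,\nu}J_{\mu\nu}(c_\mu Y,D_\nu X)\Bigr|
\le K\sqrt{2d^2n(n+1)}\,\|Y\|_2\|X\|_2 .
\]
\end{pf}

From now on $x\lesssim y$ means $x\le Ce^{cKt_*}y$. Let
$D^t_\mu=i[\sigma_\mu(t),\cdot]$, and let $\mathcal S^t$ be the size measured
with the operators $\sigma_\mu(t)$. The corresponding norm of $X$ is
$\|U(t)XU(t)^\dag\|_{(m)}$. Since $UXU^\dag$ evolves with the generator $-L$,
Lemma~\ref{grow} shows that all these norms are equivalent up to factors
$e^{cKt_*}$. Consequently, \emph{Lemma~\ref{stat} remains true, with
$\lesssim$, when $D_\mu$ and $B$ are taken at arbitrary times}. In particular
$\|A\|_{(m)}\lesssim1$ for every collective operator.

The commutators $D^s_\mu\sigma_\rho(t)$ form the Jacobian matrix of the flow.
We need to multiply by this matrix without losing a power of $N$.

\begin{lemma}\label{jac}
Let $B=\sum_\rho u_\rho\sigma_\rho(t)$ with $u$ real, and let $Z=(Z_\mu)$ be
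any family of operators. Then
\begin{equation}
\Bigl\|\sum_\mu Z_\mu\,D^s_\mu B\Bigr\|_{(m)}\lesssim|u|\,\|Z\|_{(m+2)} .
\label{row}
\end{equation}
Moreover, the family
$(\mathcal JZ)_\rho=\sum_\mu Z_\mu\,D^s_\mu\sigma_\rho(t)$ satisfies
\begin{equation}
\|\mathcal JZ\|_{(m)}\lesssim\|Z\|_{(m+3)} .
\label{J}
\end{equation}
Both bounds also hold with $Z_\mu$ placed on the right.
\end{lemma}
\begin{pf}
By the Leibniz rule,
\[
\sum_\mu Z_\mu D^s_\mu B=\sum_\mu D^s_\mu(Z_\mu B)
-\Bigl(\sum_\mu D^s_\mu Z_\mu\Bigr)B ,
\]
so (\ref{row}) follows from (\ref{grad}) and (\ref{mult}).

To prove (\ref{J}), fix $s$ and $Z$, and regard $W=\mathcal JZ$ as a function
of $t$. At $t=s$ we have
$W_\rho=\sum\kappa_{\mu\rho\lambda}Z_\mu\sigma_\lambda(s)$. Only indices on the
site of $\rho$ occur, so $\|W(s)\|_{(m)}\lesssim\|Z\|_{(m+1)}$.

Write $(X\times Y)_\rho=\sum\kappa_{\nu\rho\lambda}X_\nu Y_\lambda$ and
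$h(t)=J(t)\sigma(t)$. The Heisenberg equation reads
$\dot\sigma=(h+b)\times\sigma$. Apply $D^s_\mu$, multiply on the left by
$Z_\mu$, and sum over $\mu$. The result is
\begin{equation}
\dot W=(h+b)\times W+(JW)\times\sigma+R,\qquad
R=\sum_\mu[Z_\mu,h]\times D^s_\mu\sigma ,
\label{tan}
\end{equation}
with $h$ and $\sigma$ at time $t$. We bound $R$ by using (\ref{row}) for each
component, then $\|J\|\le K$, and then (\ref{grad}):
\[
\|R\|_{(m)}^2\lesssim\sum_{\mu,\nu}\|[Z_\mu,h_\nu]\|_{(m+2)}^2
\le K^2\sum_{\mu,\nu}\|D^t_\nu Z_\mu\|_{(m+2)}^2
\lesssim K^2\|Z\|_{(m+3)}^2 .
\]
The family $\tilde W=UWU^\dag$ obeys
$\dot{\tilde W}=(\mathcal G_1+\mathcal G_2)\tilde W+URU^\dag$, where
\[
\mathcal G_1\tilde W=-L\tilde W+(J\sigma+b)\times\tilde W,\qquad
\mathcal G_2\tilde W=(J\tilde W)\times\sigma ,
\]
and $\sigma$ is now at time zero. Both maps are tridiagonal, and
$\|\mathcal G_2\|\le CK$. The map $\mathcal G_1$ is anti-Hermitian, because
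$\kappa$ is antisymmetric and the operators $(J\sigma+b)_\nu$ are Hermitian.
The fields $b$ preserve the size. Each row of $J$ has length at most $K$, so by
(\ref{mult}) multiplication by $(J\sigma)_\nu$ has norm at most $CK\sqrt{n+1}$
on size $n$. Thus Lemma~\ref{grow} applies, and Duhamel's formula gives
$\|W(t)\|_{(m)}\lesssim(1+Kt_*)\|Z\|_{(m+3)}$. This is (\ref{J}). The versions
with $Z_\mu$ on the right follow by taking adjoints.
\end{pf}

We next derive an integration by parts formula. Let
$A=\sum v_\mu\sigma_\mu(s)$ be collective, and put
\begin{equation}
Y_\mu=\frac{1}{2d^2}D^s_\mu A=\sum_\nu q_{\mu\nu}\sigma_\nu(s).
\label{Y}
\end{equation}
The matrix $q$ is block diagonal in the sites, with entries at most
$C\epsilon$. Hence $\|q\|\le C\epsilon$. Also $\|Y\|_{(m)}\lesssim1$, by
(\ref{grad}). Since $\mathcal S^sA=A$, equation (\ref{cas}) gives, for every
operator $F$,
\begin{equation}
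\av{AF}=\sum_\mu\av{Y_\mu\,D^s_\mu F}.
\label{ibp}
\end{equation}
The last lemma says that the kernel appearing here is almost a number when $F$
is collective.

\begin{lemma}\label{ker}
Let $A$ be as above, let $A'=\sum u_\rho\sigma_\rho(t)$ be collective, and put
$\Gamma=\sum_\mu Y_\mu D^s_\mu A'$. Then
\[
\|\Gamma-\av{AA'}\|_2\lesssim\epsilon .
\]
\end{lemma}
\begin{pf}
By (\ref{ibp}), $\av\Gamma=\av{AA'}$. Since $\mathcal S^t\ge1$ on traceless
operators, (\ref{cas}) gives the Poincar\'e inequality
$\|\Gamma-\av\Gamma\|_2\le\|D^t\Gamma\|_{(0)}$. Let $\mathcal D=i[A',\cdot]$.
The Jacobi identity reads
\[
D^t_\rho D^s_\mu A'=D^s_\mu D^t_\rho A'
+\mathcal D\bigl(D^s_\mu\sigma_\rho(t)\bigr).
\]
Together with the Leibniz rule it gives
\begin{equation}
D^t_\rho\Gamma=\sum_\mu(D^t_\rho Y_\mu)D^s_\mu A'
+\sum_\mu Y_\mu D^s_\mu(D^t_\rho A')
+\mathcal D(\mathcal JY)_\rho-(\mathcal J\mathcal DY)_\rho .
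\label{four}
\end{equation}
We bound the four terms as families indexed by $\rho$.

Because $D^t_\rho\sigma_\nu(s)=-D^s_\nu\sigma_\rho(t)$, the first term equals
$-\sum_\nu(D^s_\nu\sigma_\rho(t))Z_\nu$ with
$Z_\nu=\sum_\mu q_{\mu\nu}D^s_\mu A'$. By (\ref{J}) and (\ref{grad}), its norm
is $\lesssim\|Z\|_{(3)}\lesssim\epsilon\|A'\|_{(4)}\lesssim\epsilon$.

As in (\ref{Y}), $D^t_\rho A'=\sum_\nu q'_{\rho\nu}\sigma_\nu(t)$ with
$\|q'\|\le C\epsilon$. The second term is therefore $q'\mathcal JY$, whose norm
is $\lesssim\epsilon\|Y\|_{(3)}\lesssim\epsilon$.

By (\ref{comm}) and (\ref{J}), each of the last two terms has norm
$\lesssim\epsilon\|Y\|_{(5)}\lesssim\epsilon$.
\end{pf}

\section{Bosonization\label{bos}}

Let $A_1,\dots,A_M$ be collective operators, with times $t_1,\dots,t_M$. The
matrix $\Sigma_{kl}=\av{A_kA_l}$ is real and positive semidefinite. We may
therefore choose complex numbers $\zeta_{kp}$ such that
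${\rm Re}\sum_p\zeta_{kp}\bar\zeta_{lp}=\Sigma_{kl}$. Introduce independent
oscillators $a_p$, and set
\begin{equation}
\Phi_k=\sum_p(\zeta_{kp}a_p^\dag+\bar\zeta_{kp}a_p),\qquad
\hat\rho=\bigotimes_p\tfrac23\,3^{-a_p^\dag a_p}.
\label{Phi}
\end{equation}
As observed in Ref.~\cite{Ham}, each factor of $\hat\rho$ has the
$P$-representation $\frac2\pi e^{-2|z_p|^2}$. Under this measure the variables
$G_k=\sum_p(\zeta_{kp}\bar z_p+\bar\zeta_{kp}z_p)$ are centered Gaussians with
covariance $\Sigma$, and
\begin{equation}
\tr\{\hat\rho:\!f(\Phi)\!:\}=\E f(G).
\label{P}
\end{equation}
For polynomials, (\ref{P}) is the usual coherent state formula. For other
functions we take it as the definition of the normally ordered mean.

We now specify the admissible functions of the Hermitian variables
$x_1,\dots,x_M$. Their coefficients may be matrices that act on a
finite-dimensional probe and commute with the $x_k$. All means then include the
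normalized trace over the probe. The \emph{weight} of a noncommutative
polynomial is the sum of the operator norms of its coefficients. A \emph{word
of degree $r$ and weight $\ell$} is a finite product, in any order, of
\begin{itemize}
\item constant matrices of norm at most one;
\item at most $r$ of the variables;
\item exponentials $e^{iP}$, where the $P$ are Hermitian polynomials of degree
at most $r$ whose weights add up to at most $\ell$.
\end{itemize}
Let $\delta$ be a derivation that annihilates the coefficients. The Leibniz
rule and the formula
$\delta e^{iP}=i\int_0^1e^{iyP}(\delta P)e^{i(1-y)P}dy$ give, for such a word,
\begin{equation}
\delta f=\int f'\,(\delta x_k)\,f''\,d\pi_f .
\label{chain}
\end{equation}
Here $\pi_f$ is a positive measure on triples $(k,f',f'')$. It does not depend
on $\delta$, and its mass is at most $r(1+\ell)$. The words $f'$, $f''$ and
$f''f'$ have degree $2r$ and weight $\ell$.

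To compare $f(A)$ with $f(G)$, we interpolate between them:
\[
X_k=A_k\cos\theta+G_k\sin\theta,\qquad 0\le\theta\le\pi/2 .
\]
In the following computation all words are evaluated at $X$, and means and
$p$-norms include the average over $G$. Constants may now depend on $r$, but
the exponent $c$ does not. By (\ref{mom}) and H\"older's inequality, a word of
degree $r$ has a $p$-norm bounded in terms of $r$, $p$ and $d$ alone.

Equation (\ref{chain}) and the cyclicity of the trace give
\begin{equation}
\frac{d}{d\theta}\av f=\int\av{(G_k\cos\theta-A_k\sin\theta)\,g}\,d\pi_f,
\qquad g=f''f' .
\end{equation}
We integrate by parts, using the Gaussian formula for $G_k$ and (\ref{ibp}) for
$A_k$. Write $D_\mu=D^{t_k}_\mu$, let $Y_\mu$ and $q$ be those of $A_k$, and
denote the triples of $\pi_g$ by $(l,g',g'')$. Then
\[
\av{G_kg}=\sin\theta\int\Sigma_{kl}\av{g'g''}\,d\pi_g,\qquad
\av{A_kg}=\cos\theta\int\sum_\mu\av{Y_\mu g'(D_\mu A_l)g''}\,d\pi_g .
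\]
Commuting $Y_\mu$ past $g'$, and putting
$\Gamma_{kl}=\sum_\mu Y_\mu D_\mu A_l$, we obtain
\begin{equation}
\frac{d}{d\theta}\av f=-\sin\theta\cos\theta\iint\Bigl\{
\av{g'(\Gamma_{kl}-\Sigma_{kl})g''}
+\sum_\mu\av{[Y_\mu,g'](D_\mu A_l)g''}\Bigr\}\,d\pi_g\,d\pi_f .
\label{path}
\end{equation}

By Lemma~\ref{ker}, the first term in braces has modulus at most
$\|\Gamma_{kl}-\Sigma_{kl}\|_2\|g''g'\|_2\lesssim\epsilon$.

In the second term we use $[Y_\mu,\cdot]=-i\sum_\nu q_{\mu\nu}D_\nu$ and apply
(\ref{chain}) to $g'$, with triples $(j,w',w'')$. Apart from the factor
$-i\cos\theta$, this term is the integral against $\pi_{g'}$ of
\[
\sum_{\mu,\nu}q_{\mu\nu}\av{(g''w'D_\nu A_j)(w''D_\mu A_l)} .
\]
The modulus of this expression is at most
\begin{equation}
\|q\|\Bigl(\sum_\nu\|g''w'D_\nu A_j\|_2^2\Bigr)^{1/2}
\Bigl(\sum_\mu\|w''D_\mu A_l\|_2^2\Bigr)^{1/2}.
\label{cs}
\end{equation}
For any $F$, the bound (\ref{row}) with $Z=DA_l$ gives
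\[
\sum_\mu\|F\,D_\mu A_l\|_2^2=\Bigl\langle F^\dag F\sum_\mu(D_\mu A_l)^2
\Bigr\rangle\le\|F\|_4^2\,\Bigl\|\sum_\mu(D_\mu A_l)^2\Bigr\|_2
\lesssim\|F\|_4^2 ,
\]
and the same holds for $A_j$. Hence (\ref{cs}) is $\lesssim\epsilon$.

Each of the three measures has mass at most $4r(1+\ell)$. Integrating
(\ref{path}) over $\theta$ and using (\ref{P}), we have proved our main result.

\begin{theorem}\label{main}
Let $N$ spins of dimension $d$ evolve under (\ref{H}). Let $A_1,\dots,A_M$ be
collective operators (\ref{coll}) at any times in $[0,t_*]$, and define $\Phi$
and $\hat\rho$ by (\ref{Phi}). For every word $f$ of degree $r$ and weight
$\ell$,
\begin{equation}
\boxed{\ \Bigl|\,\av{f(A_1,\dots,A_M)}
-\tr\bigl\{\hat\rho:\!f(\Phi_1,\dots,\Phi_M)\!:\bigr\}\Bigr|
\le C(1+\ell)^3\,\epsilon\,e^{cKt_*}\ }
\label{res}
\end{equation}
where $C$ depends only on $d$ and $r$, and $c$ depends only on $d$.
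\end{theorem}

The bound does not depend on $M$, on the number of factors in $f$, or on the
dimension of the probe. It therefore extends to time-ordered exponentials. It
also extends to smooth functions of a Hermitian polynomial $P$. If
$\varphi(x)=\int\hat\varphi(y)e^{iyx}dy$, then
$\int(1+|y|)^3|\hat\varphi(y)|dy\le C\|\varphi\|_{H^4}$, where $H^4$ is the
Sobolev space. Thus, for every word $f$,
\begin{equation}
\bigl|\av{\varphi(P(A))f(A)}-\E\,\varphi(P(G))f(G)\bigr|
\le C_{P,f}\,\|\varphi\|_{H^4}\,\epsilon\,e^{cKt_*}.
\label{smooth}
\end{equation}

To recover (\ref{old}), take $d=2$, $t_*=0$, $A_1=2\hat S_x/\sqrt N$ and
$A_2=2\hat S_y/\sqrt N$. One oscillator suffices, with $\zeta_{11}=1$ and
$\zeta_{21}=-i$, and $\hat S_+/\sqrt N=(A_1+iA_2)/2$ is mapped to $a^\dag$.
Likewise, (\ref{smooth}) with $t_*=0$ supplies the rate $N^{-1/2}$ in
Kuperberg's theorem for matrix algebras.

\subsubsection*{Worked examples}

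Three examples with $d=2$ show that the theorem is sharp. We write
$A_\alpha=N^{-1/2}\sum_i\sigma_i^\alpha$.

\emph{The power of $N$.} We have $\av{A_xA_yA_z}=iN^{-1/2}$, whereas the
bosonic value is zero. So the first power of $\epsilon$ cannot be improved.

\emph{The range of times.} For $\epsilon=N^{-1/2}$, the error in (\ref{res})
vanishes as $N\to\infty$ whenever $Kt_*\le(\ln N)/4c$. This range cannot be
extended by more than a constant factor. Take $N=2^m+1$ spins, labeled
$0,\dots,2^m$. A layer of CNOT gates on disjoint pairs $(i,j)$ is produced in
time $\pi/4K$ by $K\sum(1-\sigma_i^z)(1-\sigma_j^x)$, whose coupling matrix has
norm $K$. Let $V$ be the doubling circuit of $m$ layers on the spins
$1,\dots,2^m$. It acts linearly on bit strings and maps $10\cdots0$ to
$11\cdots1$. Apply $V^{-1}$, then a CNOT from spin $0$ to spin $1$, and then
$V$. This adds bit $0$ to every other bit. At time $t=(2m+1)\pi/4K$, the
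operator $A=2^{-m/2}\sum_{j\ge1}\sigma_j^z$ has therefore become
$A(t)=\sigma_0^zA$. Then
\[
\av{A\,A(t)}=0,\qquad \av{A^2A(t)^2}=3-2^{1-m},
\]
while the bosonic value of the second mean is $1$.

\emph{The norm of the couplings.} A bound on $\sum_jJ_{ij}^2$ cannot replace
the bound on $\|J\|$. Take $H=N^{-1/2}\sum_{i<j}\sigma_i^z\sigma_j^z$, a case
of the equivalent-neighbor model~\cite{LM}. The operator $Q=A_x^2+A_y^2$ is
conserved, so the covariance of $Q(t)$ and $Q$ tends to $4$. On the other hand,
\[
\av{A_\alpha(t)A_\beta}=\delta_{\alpha\beta}\cos^{N-1}(2t/\sqrt N)
\qquad(\alpha,\beta\in\{x,y\}),
\]
so the bosonic value of that covariance tends to $4e^{-4t^2}$.

\subsubsection*{The $XY$ model at finite temperature}

Let the spins $\frac12$ be prepared in the Gibbs state $\hat\rho_\beta$ of
\[
H_{XY}=\frac\gamma N(\hat S_+\hat S_-+\hat S_-\hat S_+)=\frac\gamma2\,Q .
\]
They may then evolve under $H_{XY}$ or under any other Hamiltonian (\ref{H}).
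Include $A_1=A_x$ and $A_2=A_y$ among the collective operators, and assign them
to the first oscillator as above.

\begin{corollary}\label{xy}
Let $\beta\gamma>-1$. Let $\hat\rho'$ be the product of thermal states with
$\hbar\omega/k_BT=\ln(3+2\beta\gamma)$ for the first oscillator and $\ln3$ for
the others. Then, for every word $f$,
\[
\bigl|\tr\{\hat\rho_\beta f(A)\}-\tr\{\hat\rho':\!f(\Phi)\!:\}\bigr|
\le C\,(\epsilon\,e^{cKt_*})^\eta .
\]
Here $\eta=1$ if $\gamma\ge0$, and $\eta$ is any number in $(0,1+\beta\gamma)$
if $\gamma<0$. The constant $C$ depends only on $r$, $\ell$, $\beta\gamma$ and
$\eta$.
\end{corollary}
\begin{pf}
Put $\lambda=-\beta\gamma/2<\frac12$ and $\delta=\epsilon e^{cKt_*}$. The spin
mean is $\av{e^{\lambda Q}f}/\av{e^{\lambda Q}}$. The Gaussian counterpart of
$Q$ is $4|z_1|^2$, so the factor $e^{\lambda Q}$ turns the $P$-function of the
first oscillator into a multiple of $e^{-2(1+\beta\gamma)|z_1|^2}$. This is the
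thermal state with occupation $1/(2+2\beta\gamma)$, as claimed. By Jensen's
inequality the spin and Gaussian denominators are both at least $e^{2\lambda}$.
It suffices to compare the numerators, the denominators being the case $f=1$.

The case $\lambda=0$ is Theorem~\ref{main}. If $\lambda<0$, the function
$e^{\lambda x}$ on $x\ge0$ extends to an element of $H^4$, and (\ref{smooth})
applies. If $\lambda>0$, choose $p>1$ and $\lambda'$ with
$p\lambda<\lambda'<\frac12$. The Golden--Thompson inequality and a Gaussian
linearization of the squares give
\[
\av{e^{\lambda'Q}}\le\av{e^{\lambda'A_x^2}e^{\lambda'A_y^2}}
=\E\Bigl[\cosh\bigl(G_1\sqrt{2\lambda'/N}\bigr)
\cosh\bigl(G_2\sqrt{2\lambda'/N}\bigr)\Bigr]^N\le\frac1{1-2\lambda'} .
\]
By H\"older's inequality the numerators are bounded, so we may assume
$\delta\le1$. Cut off $e^{\lambda x}$ smoothly between $x=\Lambda$ and
$x=\Lambda+1$, and also between $x=0$ and $x=-1$. By (\ref{smooth}), the
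retained part gives an error $C\delta e^{\lambda\Lambda}$. By H\"older's
inequality, the discarded part contributes at most
$Ce^{-(\lambda'/p-\lambda)\Lambda}$ to either numerator. The choice
$e^{\lambda'\Lambda/p}=1/\delta$ gives the exponent $1-p\lambda/\lambda'$,
which can be made arbitrarily close to $1+\beta\gamma$.
\end{pf}

The condition $\beta\gamma>-1$ describes the whole paramagnetic phase. The
representation in Ref.~\cite{Ham} required in addition $k_BT>2\gamma$ and a
deformation of $f$. Neither is needed here.

\subsubsection*{The Heisenberg spin glass}

Consider spins $\frac12$ with
\begin{equation}
H=\frac{J}{\sqrt N}\sum_{i<j}\xi_{ij}\sum_\alpha\Delta_\alpha
\sigma_i^\alpha\sigma_j^\alpha ,\qquad|\Delta_\alpha|\le1,
\label{SK}
\end{equation}
where $J>0$ is now a number and the $\xi_{ij}$ are independent uniform signs.
Let $\chi_j^{\alpha\beta}(t)=\av{\sigma_j^\alpha(t)\sigma_j^\beta}$, and denote
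by $|\chi|$ the largest modulus of an entry of $\chi$.

The mean-field equation of Ref.~\cite{Gra}, a real-time relative of that of
Bray and Moore~\cite{BM}, is defined as follows. Let $\mathcal C$ be the set of
continuous stationary covariances
$\chi^{\alpha\beta}(t-s)=\E\,h^\alpha(t)h^\beta(s)$ with $|\chi|\le1$. For the
centered Gaussian process $h$ with covariance $\chi$, put
\begin{equation}
i\dot W=J\sum_\alpha\Delta_\alpha h^\alpha(t)\sigma^\alpha\,W,\quad W(0)=1,
\qquad
\Psi[\chi]^{\alpha\beta}(t)=\tfrac12\,\E\,\tr\,
W(t)^\dag\sigma^\alpha W(t)\sigma^\beta .
\label{Psi}
\end{equation}
The mean-field equation is $\chi=\Psi[\chi]$.

\begin{corollary}\label{dmft}
The equation $\chi=\Psi[\chi]$ has a unique solution $\chi_*\in\mathcal C$.
There are absolute constants $C$ and $c$ such that, for all $N$ and $t\ge0$,
\[
\E_\xi\,|\chi_1(t)-\chi_*(t)|\le CN^{-1/2}e^{cJt}.
\]
\end{corollary}
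\begin{pf}
By stationarity, $\Psi[\chi](t-s)$ is the Gram kernel of the operators
$W(t)^\dag\sigma^\alpha W(t)$, so $\Psi$ maps $\mathcal C$ into itself. The
second functional derivatives of the trace in (\ref{Psi}) with respect to $h$
are bounded by $CJ^2$ and supported in $[0,t]^2$. Gaussian interpolation,
applied to a time discretization and passed to the limit, therefore gives
\begin{equation}
|\Psi[\chi]-\Psi[\tilde\chi]|(t)\le
CJ^2\int_0^t(t-s)\,|\chi-\tilde\chi|(s)\,ds .
\label{lip}
\end{equation}
Existence and uniqueness follow by Picard iteration.

There is an absolute constant $C_0$ such that $\|\xi\|\le C_0\sqrt N$, except
with probability exponentially small in $N$ (Corollary~2.3.6 of
Ref.~\cite{Tao}). All the correlations below are bounded by one, so the
exceptional event contributes at most $CN^{-1/2}$. Outside it we may take
$K=C_0J$, both for $H$ and for the Hamiltonian $H'$ obtained by deleting spin
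$1$. Put $\delta(t)=CN^{-1/2}e^{cJt}$ with sufficiently large constants.

Let primes denote evolution under $H'$, and define
\[
\hat h^\alpha(t)=N^{-1/2}\sum_{j\ge2}\xi_{1j}\,\sigma_j'^{\,\alpha}(t).
\]
These are collective operators with $\epsilon=N^{-1/2}$, and their covariance
$\hat\chi$ lies in $\mathcal C$. The unitary $W=e^{iH't}e^{-iHt}$ solves the
differential equation in (\ref{Psi}) with $\hat h$ in place of $h$, and
$\sigma_1^\alpha(t)=W^\dag\sigma_1^\alpha W$. Regard spin $1$ as the probe.
Then $W^\dag\sigma_1^\alpha W\sigma_1^\beta$ is a limit of words of degree one
and weight $6Jt$. Theorem~\ref{main} gives
\begin{equation}
\E_\xi|\chi_1-\Psi[\hat\chi]|(t)\le\delta(t).
\label{cav}
\end{equation}

It remains to identify $\hat\chi$. For fixed $\alpha$, $\beta$ and $t$,
\[
\hat\chi^{\alpha\beta}(t)=\frac1N\sum_{j,k\ge2}\xi_{1j}\xi_{1k}O_{jk},\qquad
O_{jk}=\av{\sigma_j'^{\,\alpha}(t)\sigma_k^\beta}.
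\]
The matrix $O$ is independent of the signs $\xi_{1j}$, and
$\sum_kO_{jk}^2\le1$ by Bessel's inequality. The terms with $j\ne k$ thus have
a sum with second moment at most $2/N$. For the diagonal terms, Duhamel's
formula and (\ref{comm}) give, outside the exceptional event,
\[
\|\sigma_j^\alpha(t)-\sigma_j'^{\,\alpha}(t)\|_2
\le J\sum_{\beta}\int_0^t
\bigl\|[\hat h^\beta(0),\sigma_j'^{\,\alpha}(s)]\bigr\|_2\,ds\le\delta(t).
\]
Let $e(t)=\E_\xi|\chi_1-\chi_*|(t)$. Since all the $\chi_j$ have the same law,
these estimates imply $\E_\xi|\hat\chi-\chi_*|\le e+C\delta$. Combining this
with (\ref{lip}) and (\ref{cav}), we find
\[
e(t)\le\delta(t)+CJ^2\int_0^t(t-s)\,[e(s)+\delta(s)]\,ds .
\]
Gronwall's inequality gives $e(t)\le2\delta(t)\cosh(\sqrt C\,Jt)$.
\end{pf}

\section{Discussion and concluding remarks\label{dis}}

The representation by oscillators at $\hbar\omega/k_BT=\ln3$ does not require
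independent spins. It survives any two-body evolution with bounded spectral
norm, for all operator orderings, and the dynamics enters only through the
two-point function $\Sigma$. The representation holds up to times of order
$K^{-1}\ln N$. This is also the scale on which Lemma~\ref{grow} first allows a
single spin to spread over the whole system, and our second example shows that
the representation can fail there.

Corollary~\ref{dmft} is, to our knowledge, the first proof of the real-time
mean-field equation for the model (\ref{SK}). Removing one spin is the standard
cavity argument. A rigorous cavity method for thermal correlations of
mean-field fermions was given in Ref.~\cite{SZ}, and a spin--boson limit for
fixed-depth Ising spin-glass circuits acting on a pure state in
Ref.~\cite{Bou}. What Theorem~\ref{main} contributes is the Gaussian character
of the cavity field for each fixed realization of the couplings.

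Several cases remain outside our results. We treat two-body Hamiltonians and
sums of single-site operators. At finite temperature we treat only the
mean-field states of Corollary~\ref{xy}, so the theorems of
Refs.~\cite{GVV2,Mat} on short-range Gibbs states are not subsumed. A lattice
with $z$ neighbors and equal couplings $z^{-1/2}$ has $K$ of order $\sqrt z$,
so we do not prove the mean-field theory of Ref.~\cite{Gra} in that setting.
The natural next question is whether Theorem~\ref{main} has an analogue in the
Gibbs state of (\ref{H}) itself when $\beta K$ is small.

\begin{thebibliography}{99}
\bibitem{HP} T. Holstein and H. Primakoff, Phys. Rev. {\bf 58}, 1098 (1940).
\bibitem{Ham} Y. Hamdouni, \emph{A nontrivial bosonic representation of large
spin systems at high temperatures}, arXiv preprint (June 2012).
\bibitem{GvW} N. Giri and W. von Waldenfels, Z. Wahrsch. Verw. Gebiete
{\bf 42}, 129 (1978).
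\bibitem{GVV1} D. Goderis, A. Verbeure and P. Vets, Probab. Theory Relat.
Fields {\bf 82}, 527 (1989).
\bibitem{Kup} G. Kuperberg, \emph{A tracial quantum central limit theorem},
arXiv:math-ph/0202035.
\bibitem{BGM} S. Beigi, M. M. Goodarzi and H. Mehrabi, arXiv:2410.21998.
\bibitem{GVV2} D. Goderis, A. Verbeure and P. Vets, Commun. Math. Phys.
{\bf 128}, 533 (1990).
\bibitem{Mat} T. Matsui, \emph{On the algebra of fluctuation in quantum spin
chains}, arXiv:math-ph/0202011.
\bibitem{BCFN} F. Benatti, F. Carollo, R. Floreanini and H. Narnhofer,
arXiv:1807.08323.
\bibitem{Gra} T. Gr\"a\ss er, P. Bleicker, D.-B. Hering, M. Yarmohammadi and
G. S. Uhrig, \emph{Dynamic mean-field theory for dense spin systems at infinite
temperature}, arXiv:2107.07821.
\bibitem{Bie} P. Bieniek, T. Gr\"a\ss er and G. S. Uhrig, arXiv:2604.21563.
\bibitem{Luc} A. Lucas, \emph{Non-perturbative dynamics of the operator size
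distribution in the Sachdev--Ye--Kitaev model}, arXiv:1910.09539.
\bibitem{CL} C.-F. Chen and A. Lucas, Commun. Math. Phys. {\bf 385}, 1273
(2021).
\bibitem{YL} C. Yin and A. Lucas, arXiv:2005.07558.
\bibitem{Cha} S. Chatterjee, Probab. Theory Relat. Fields {\bf 143}, 1 (2009).
\bibitem{NPR} I. Nourdin, G. Peccati and G. Reinert, J. Funct. Anal.
{\bf 257}, 593 (2009).
\bibitem{LM} J.-M. Liu and G. M\"uller, Phys. Rev. A {\bf 42}, 5854 (1990).
\bibitem{BM} A. J. Bray and M. A. Moore, J. Phys. C {\bf 13}, L655 (1980).
\bibitem{Tao} T. Tao, \emph{Topics in Random Matrix Theory} (American
Mathematical Society, 2012).
\bibitem{SZ} A. Schmidhuber and A. Zlokapa, arXiv:2610.06807.
\bibitem{Bou} S. Boulebnane et al., \emph{Spin-boson mapping of the quantum
approximate optimization algorithm}, arXiv preprint (2025).
\end{thebibliography}
\end{document}
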